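\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}

\title{A short proof that the largest trees pack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $T_1,T_2,\dots,T_t$ be trees, where $T_i$ has $n-i+1$ vertices. Balogh and Palmer proved that for large $n$ and $t=\frac{1}{10}n^{1/4}$ these trees pack into $K_{n+1}$, and they gave conditions under which $K_n$ suffices. We obtain all of their packing theorems from one short argument, which shows that the trees pack into $K_n$ whenever $t\leq\frac{1}{1000}n^{1/2}$. This also gives a short proof of a conjecture of Bollob\'as, first settled by Janzer and Montgomery. The only outside result used is Hall's theorem.
\end{abstract}

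\section{Introduction}

Graphs $G_1,G_2,\dots,G_t$ \emph{pack} into a graph $H$ if $H$ contains copies of them no two of which share an edge. The following question of Gy\'arf\'as (see \cite{GyLe}) is known as the tree packing conjecture.

\begin{conj}\label{tpc}
Trees of orders $2,3,\dots,n$ always pack into $K_n$.
\end{conj}

Bollob\'as \cite{handbook} singled out the problem of packing just the largest few of these trees.

\begin{conj}\label{weak}
If $t$ is fixed and $n$ is large enough, then trees of orders $n,n-1,\dots,n-t+1$ always pack into $K_n$.
\end{conj}

Conjecture~\ref{tpc} holds for sequences of paths and stars, by Gy\'arf\'as and Lehel \cite{GyLe} (see also Zaks and Liu \cite{ZaLi}). For large $n$ it holds for trees of bounded degree \cite{JKKO}, and even for trees of maximum degree at most $cn/\log n$ \cite{ABCHPT}. A proof of the whole conjecture is claimed in the preprint \cite{CCG}; we have not checked it and do not use it.

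Conjecture~\ref{weak} was proved for $t=3$ by Hobbs, Bourgeois and Kasiraj \cite{HoBoKa}, for $t=5$ by \.Zak \cite{Zak}, and for $t=7$ by Cisi\'nski and \.Zak \cite{CiZa}. Balogh and Palmer \cite{BaPa} packed polynomially many trees, at the price of an additional host vertex or a restriction on the trees (Corollary~\ref{bp} below). Their proofs rest on the spanning tree theorem of Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS}, on the path and star packing of \cite{ZaLi}, and on several rounds of matchings for each of up to three types of tree. Finally, Janzer and Montgomery \cite{JaMo} settled Conjecture~\ref{weak}. By a more involved argument they showed that one may take $t=\varepsilon n$ for some constant $\varepsilon>0$.

We write $[m]=\{1,\dots,m\}$, $|G|$ for the order of a graph $G$, and $N(X)$ for the set of vertices outside $X$ that have a neighbor in $X$. An \emph{embedding of $F$ avoiding $G$} is an injection $V(F)\to V(G)$ that sends no edge of $F$ to an edge of $G$. Our purpose is to give a short and elementary proof of the following theorem.

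\begin{thm}\label{main}
Let $n$ and $t$ be positive integers with $t\leq\frac{1}{1000}n^{1/2}$. Then any trees $T_1,T_2,\dots,T_t$ with $|T_i|=n-i+1$ pack into $K_n$.
\end{thm}

This proves Conjecture~\ref{weak}, although it does not reach the linear range of \cite{JaMo}. It also contains the results of \cite{BaPa}, since $\frac{1}{10}n^{1/4}\leq\frac14n^{1/3}\leq\frac{1}{1000}n^{1/2}$ for large $n$.

\begin{cor}\label{bp}
For large $n$, let $T_1,T_2,\dots,T_t$ be trees with $|T_i|=n-i+1$.
\begin{enumerate}
\itemsep0em
\item[(1)] If $t\leq\frac{1}{10}n^{1/4}$, then the trees pack into $K_n$, and hence into $K_{n+1}$.
\item[(2)] The same is true if $t\leq\frac14n^{1/3}$.
\end{enumerate}
\end{cor}

In \cite{BaPa} the packing into $K_n$ in (1) requires that no tree be a star, and (2) requires a condition on the leaves or the maximum degree of each tree. Neither hypothesis is needed here.

Several of our ingredients come from earlier work. From Janzer and Montgomery \cite{JaMo} we take the reduction in which star-like trees are replaced by stars; their method for this draws on Havet, Reed, Stein and Wood \cite{HRSW}. We also follow them in lining up the centers of the stars in advance, so that every other tree misses the centers of the larger stars and costs each remaining center one edge. Giving each tree a private set of host vertices, and finishing the tree by matching vertices of degree at most $2$, are ideas of Balogh and Palmer \cite{BaPa}. Greedy embeddings that save a large independent set for last were used by Alon and Yuster \cite{AlYu} and by \.Zak \cite{Zak}.

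What appears to be new is the way the centers are covered. After $r$ non-stars have been packed, a greedy coloring splits the remaining centers into $r+1$ classes in which no edge has been used. The next non-star covers one class by a pendant forest and the other $r$ by paths, unless it has enough leaves to use those instead. Each path costs one edge too many. However, the tree is small enough to skip $r$ of these centers, and one skipped center in each of the $r$ classes pays the difference.

Section~\ref{prelim} contains four simple claims, and Section~\ref{proof} contains the proof of Theorem~\ref{main}.

\section{Preliminaries}\label{prelim}

Fix $n$ and $t$ as in Theorem~\ref{main} and put $k=100t$, so that $k^2\leq n/100$. A tree $T$ is \emph{large} if $n-t<|T|\leq n$.

\begin{claim}\label{indep}
Every large tree $T$ has an independent set $I$ of at least $n/11$ vertices, each of which is either a leaf or a vertex of degree $2$ whose neighbors have degree at most $2$.
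\end{claim}

\begin{proof}
Let $J$ be the set of all vertices of these two kinds, and let $\ell$ be the number of leaves. A vertex outside $J$ has degree at least $3$ or is adjacent to such a vertex, so
\[
|T|-|J|\leq\sum_{d(v)\geq3}(d(v)+1)\leq4\sum_{d(v)\geq3}(d(v)-2)=4(\ell-2)<4|J|.
\]
As $T$ is bipartite, $J$ contains an independent set of size at least $|J|/2>|T|/10>n/11$.
\end{proof}

The next claim embeds all but $k$ vertices of a tree, with no assumption on the maximum degree. It takes the place of the theorem of \cite{KSS}.

\begin{claim}\label{greedy}
Let $T$ be a large tree and let $G$ be a graph with $|T|$ vertices and at most $tn$ edges. Let $X,Y\subset V(T)$ be disjoint sets with $|X|\leq k^2$ and $|Y|=k$, such that every vertex of $T$ has fewer than $3k$ neighbors in $X$. Suppose that $T[X]$ is embedded avoiding $G$, on vertices of degree at most $k/2$ in $G$. Then this extends to an embedding of $T-Y$ avoiding $G$.
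\end{claim}

\begin{proof}
Call a vertex of $G$ \emph{light} if its degree is at most $k/2=50t$. All but at most $n/25$ vertices are light. Take $I$ from Claim~\ref{indep}, and order $V(T)$ so that each vertex has at most one earlier neighbor.

First embed the vertices outside $X\cup Y\cup I$, in this order, on light vertices. The current vertex has at most $3k$ embedded neighbors, and these rule out at most $3k^2/2$ positions. At least $|I\setminus X|$ vertices of $G$ are unoccupied, so the number of valid choices is at least
\[
\frac{n}{11}-k^2-\frac{n}{25}-\frac{3k^2}{2}>0.
\]

Then embed the vertices of $I\setminus(X\cup Y)$ one by one, allowing any position. The current vertex has at most two embedded neighbors. They are not in $I$, so they lie on light vertices and rule out at most $k$ positions. More than $|Y|=k$ vertices are unoccupied, so again there is a valid choice.
\end{proof}

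\begin{claim}\label{star}
Suppose that $t$ large trees pack into $K_n$ and that one of them is a star $S$. Let $T$ be a tree with $|T|=|S|$ in which some vertex $x$ is adjacent to at least $k$ leaves. Then the trees still pack when $S$ is replaced by $T$.
\end{claim}

\begin{proof}
Let $G$ be the graph formed by the edges of the other trees on the vertex set of the copy of $S$. The center of $S$ is isolated in $G$. Put $x$ there, and apply Claim~\ref{greedy} with $X=\{x\}$ and with $Y$ a set of $k$ leaves adjacent to $x$. Then put $Y$ on the $k$ unoccupied vertices of $G$.
\end{proof}

Our last claim will be used to cover the centers of the stars. It is a form of the familiar fact that a tree has many leaves or a long path of vertices of degree $2$. When some vertices of a tree are labeled by distinct integers, a neighbor of a labeled vertex is called \emph{later} if it is unlabeled or has a larger label.

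\begin{claim}\label{label}
Let $T$ be a large tree, and let $W\subseteq[t]$ be partitioned into nonempty classes $C_0,C_1,\dots,C_r$. For $a\in[r]$ let $u_a$ be the smallest element of $C_a$, and let $v_a$ be the second smallest if there is one. Then the elements of $W\setminus\{u_1,\dots,u_r\}$ can be assigned as labels to distinct vertices of $T$ so that
\begin{enumerate}
\itemsep0em
\item[(i)] adjacent labeled vertices have labels in the same class;
\item[(ii)] each labeled vertex has at most one later neighbor, except that a vertex labeled $v_a$ may have a second one, which is unlabeled.
\end{enumerate}
\end{claim}

\begin{proof}
If $T$ has at least $t$ leaves, then put all the labels on leaves. Otherwise fewer than $2t$ vertices have degree different from $2$. Delete a leaf of $T$, then a leaf of the remaining tree, and so on, $|C_0|$ times in all. Label the deleted vertices by the elements of $C_0$ in increasing order. Each of them has exactly one neighbor that was not deleted before it.

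Let $B$ consist of these vertices, their neighbors, and all vertices whose degree in $T$ is not $2$. Then $|B|<4t$. Each component of $T-B$ is a path joined to $B$ by two edges, and replacing each such connection by a single edge gives a tree on $B$. So there are fewer than $4t$ components, and one of them has more than $(n-5t)/(4t)>t$ vertices. On consecutive vertices of this path write the elements of $C_1$ in increasing order, then those of $C_2$, and so on. Finally erase $u_1,\dots,u_r$.

The path has no neighbor labeled from $C_0$, and the erased labels separate the other classes, which gives (i). On the path every labeled vertex has degree $2$ in $T$. It is preceded by an unlabeled vertex if its label is some $v_a$, and by a smaller label otherwise. This gives (ii).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

\begin{proof}
Replace each tree that has a vertex adjacent to at least $k$ leaves by a star of the same order. If the new trees pack, then by repeated use of Claim~\ref{star} so do the old ones. Thus we may assume that in each non-star every vertex is adjacent to fewer than $k$ leaves.

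Let $V(K_n)=[n]$, and fix disjoint sets $A_1,\dots,A_t\subset[n]\setminus[t]$ of size $2k$. The $j$th star in the sequence will have center $j$. To save edges for the stars, we let some unused edges be \emph{owned} by one of their two endpoints. At the start every edge that meets $[t]$ is owned by its smaller endpoint. An edge ceases to be owned once it is used.

We pack the trees in the order $T_1,T_2,\dots,T_t$. When we come to $T_i$, let $s$ and $r$ be the numbers of stars and non-stars already packed, so $s+r=i-1$, and put $W=\{s+1,\dots,t\}$. We maintain the following two properties, which clearly hold for $i=1$.
\begin{enumerate}
\itemsep0em
\item[(1)] Each $j\in W$ owns at least $n-j-r$ edges.
\item[(2)] Each $j\in W$ owns all but at most $r$ of the edges $jj'$ with $j<j'\leq t$.
\end{enumerate}
In addition, the copy of each non-star $T_m$ will have the following properties.
\begin{enumerate}
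\itemsep0em
\item[(3)] Each vertex of $[t]$ has at most two neighbors outside $[t]$.
\item[(4)] Each vertex of $A_{m+1}\cup\dots\cup A_t$ has at most two neighbors, none of them in $[t]\cup A_{m+1}\cup\dots\cup A_t$.
\item[(5)] Each vertex has at most one neighbor in each of $A_{m+1},\dots,A_t$.
\end{enumerate}

\medskip

{\bf Packing a star:}
If $T_i$ is a star, then it has $n-i$ edges. By (1) the vertex $s+1$ owns at least $n-(s+1)-r=n-i$ edges, and we use $n-i$ of these. No other vertex loses an edge that it owns, so all five properties persist. From now on suppose that $T_i$ is not a star.

\medskip

{\bf Partition of the centers:}
Note that $|W|=t-s\geq r+1$. Color $W$ with $r+1$ colors, going from the largest element to the smallest. Give the first $r+1$ elements distinct colors. Give each further element $j$ a color that appears on no $j'>j$ for which $j$ does not own $jj'$; this is possible by (2). We get nonempty classes $C_0,\dots,C_r$ such that
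\[
\text{every edge inside a class is owned by its smaller endpoint.}\tag{$*$}
\]
Apply Claim~\ref{label} to $T_i$ and these classes, and let $Q$ be the set of labeled vertices. We will embed $T_i$ onto
\[
U=[n]\setminus\bigl([s]\cup\{u_1,\dots,u_r\}\bigr),
\]
which has $n-s-r=|T_i|$ elements.

Let $G$ be the graph of used edges inside $U$. It has at most $tn$ edges. All of them belong to non-stars, because $U$ misses the centers $1,\dots,s$. Hence (3)--(5) give three facts about $G$. Its vertices in $W\cup A_i\cup\dots\cup A_t$ have degree at most $3t$. Every edge between two of these vertices lies inside $W$. Every vertex has at most $t$ neighbors in $A_i$.

\medskip

{\bf Partition of a non-star:}
Take $I\subset V(T_i)$ from Claim~\ref{indep}. A vertex of degree at least $3$ has only leaves as neighbors in $I$, so every vertex of $T_i$ has fewer than $k$ neighbors in $I$. Choose disjoint sets
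\[
Y,L_{i+1},\dots,L_t\subset I\setminus(Q\cup N(Q)),\qquad |Y|=k,\quad |L_m|=2k,
\]
such that no two vertices in the same set have a common neighbor. This can be done one vertex at a time. Indeed, $|Q\cup N(Q)|\leq3t$, at most $2kt$ vertices have been chosen before, and at most $2k\cdot2k$ vertices of $I$ share a neighbor with a member of the current set. Together these number less than $5k^2<|I|$.

The sets $Q,Y,N(Y),L_{i+1},\dots,L_t$ are pairwise disjoint. Put
\[
X=Q\cup N(Y)\cup L_{i+1}\cup\dots\cup L_t.
\]
Since $|N(Y)|\leq2k$, we have $|X|\leq t+2kt\leq k^2$, and each vertex of $T_i$ has at most $t+2k+t<3k$ neighbors in $X$.

\medskip

{\bf Packing a non-star:}
Send each vertex of $Q$ to its label, send $N(Y)$ injectively into $A_i$, and send each $L_m$ onto $A_m$. This embedding of $T_i[X]$ avoids $G$: a conflict could only occur inside $W$, and there the edges we take are unused by Claim~\ref{label}(i) and $(*)$. As $3t\leq k/2$, Claim~\ref{greedy} extends it to an embedding of $T_i-Y$ avoiding $G$.

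Let $Z$ be the set of the $k$ unoccupied vertices of $U$. Join $y\in Y$ to $z\in Z$ if no neighbor of $y$ has been placed on a neighbor of $z$ in $G$. Each $y$ has at most two neighbors, placed in $A_i$, so it is joined to all but at most $6t$ vertices of $Z$. Each $z$ has at most $t$ neighbors in $A_i$, and the vertices of $Y$ have disjoint neighborhoods, so $z$ is joined to all but at most $t$ vertices of $Y$. This bipartite graph has classes of size $k$ and minimum degree at least $k/2$, so it has a perfect matching by Hall's theorem. Since $Y$ is independent, the matching completes the packing of $T_i$.

The vertices of $T_i$ placed in $[t]$ are exactly those of $Q$. So the new copy satisfies (3) by Claim~\ref{label}(ii), and it satisfies (4) and (5) by the choice of the sets $L_m$.

\medskip

{\bf Counting the owned edges:}
For each $a\in[r]$ such that $v_a$ exists, the edge $u_av_a$ is still owned by $u_a$, by $(*)$ and because $u_a\notin U$. Transfer this edge to $v_a$. This is the only edge that $u_a$ loses.

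Now let $j\in W\cap U$. An edge of $T_i$ from $j$ to a smaller vertex lies inside a class, so by $(*)$ it was not owned by $j$. Thus $j$ loses only edges to later neighbors. By Claim~\ref{label}(ii) it loses at most one edge, unless it is some $v_a$. In that case it may lose a second edge, which leaves $[t]$, but it also gains $u_av_a$.

So each $j\in W$ has a net loss of at most one edge, and loses at most one edge inside $[t]$. Therefore (1) and (2) hold with $r+1$ in place of $r$, and the process continues until all $t$ trees are packed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCHPT}
P.~Allen, J.~B\"ottcher, D.~Clemens, J.~Hladk\'y, D.~Piguet and A.~Taraz, The tree packing conjecture for trees of almost linear maximum degree, arXiv:2106.11720.

\bibitem{AlYu}
N.~Alon and R.~Yuster, The Tur\'an number of sparse spanning graphs, \emph{J. Combin. Theory Ser. B} 103 (2013), 337--343.

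\bibitem{BaPa}
J.~Balogh and C.~Palmer, On the tree packing conjecture, \emph{SIAM J. Discrete Math.} 27 (2013), 1995--2006.

\bibitem{handbook}
B.~Bollob\'as, Extremal graph theory, in \emph{Handbook of Combinatorics}, Elsevier, 1995.

\bibitem{CCG}
P.~Chalise, A.~Clark and E.~K.~Gnang, A proof of the tree packing conjecture, arXiv:2410.13840.

\bibitem{CiZa}
M.~Cisi\'nski and A.~\.Zak, Seven largest trees pack, \emph{Opuscula Math.} 44 (2024).

\bibitem{GyLe}
A.~Gy\'arf\'as and J.~Lehel, Packing trees of different order into $K_n$, in \emph{Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J\'anos Bolyai 18, North-Holland, 1978, 463--469.

\bibitem{HRSW}
F.~Havet, B.~Reed, M.~Stein and D.~R.~Wood, A variant of the Erd\H{o}s--S\'os conjecture, \emph{J. Graph Theory} 94 (2020), 131--158.

\bibitem{HoBoKa}
A.~M.~Hobbs, B.~A.~Bourgeois and J.~Kasiraj, Packing trees in complete graphs, \emph{Discrete Math.} 67 (1987), 27--42.

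\bibitem{JaMo}
B.~Janzer and R.~Montgomery, Packing the largest trees in the tree packing conjecture, \emph{J. Eur. Math. Soc.} (2026), doi:10.4171/JEMS/1794; arXiv:2403.10515.

\bibitem{JKKO}
F.~Joos, J.~Kim, D.~K\"uhn and D.~Osthus, Optimal packings of bounded degree trees, \emph{J. Eur. Math. Soc.} 21 (2019), 3573--3647.

\bibitem{KSS}
J.~Koml\'os, G.~N.~S\'ark\"ozy and E.~Szemer\'edi, Spanning trees in dense graphs, \emph{Combin. Probab. Comput.} 10 (2001), 397--416.

\bibitem{Zak}
A.~\.Zak, Packing large trees of consecutive orders, \emph{Discrete Math.} 340 (2017); arXiv:1510.07467.

\bibitem{ZaLi}
S.~Zaks and C.~L.~Liu, Decomposition of graphs into trees, in \emph{Proceedings of the Eighth Southeastern Conference on Combinatorics, Graph Theory and Computing}, 1977, 643--654.

\end{thebibliography}

\end{document}
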